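\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Arr}{\mathsf{Arr}}

\title{Stable classifying toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the main dividing lines of Shelah's classification theory are laws of intermediate logic. For each of stability, superstability, simplicity, supersimplicity, NIP, NSOP and NSOP$_n$ we write down one first-order sentence which holds in all the localizations of the classifying topos of a complete theory exactly when the theory has that property. We do the same for $\omega$-stability and, using the natural number object, for NTP$_2$. We also prove that the classifying topos of a countable complete theory obeys some first-order law beyond intuitionistic logic if and only if the theory has a prime model.
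\end{abstract}

\section{Local laws}

In this section we define what it means for a topos to satisfy a first-order law locally, and we state the main theorem.

Throughout, $\T$ is a complete theory in classical first-order logic, in a language of any cardinality. We regard it as a coherent theory by Morleyization and write $\Set[\T]$ for its classifying topos. The points of this topos are the models of $\T$, with elementary embeddings as morphisms. Our general references are \cite{El} for toposes and \cite{Sh,TZ} for model theory.

\begin{definition}
A \emph{law} is a sentence $\sigma$ of finitary many-sorted first-order logic, over a signature of its own. A topos $\E$ \emph{satisfies} $\sigma$ if $\sigma$ is true in every structure for that signature in every slice of $\E$.
\end{definition}

Thus the Boolean toposes are those which satisfy $p\vee\neg p$, and the De Morgan toposes are those which satisfy $\neg p\vee\neg\neg p$.

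Recall from \cite{JM} that the Grothendieck--Verdier \emph{localization} $\E_p$ of a Grothendieck topos $\E$ at a point $p$ classifies the points $q$ of $\E$, in varying toposes, equipped with a morphism $p\to q$. The localization $\E_M$ of $\Set[\T]$ at a model $M$ is therefore $\Set[\T_M]$, where $\T_M$ is the elementary diagram of $M$.

\begin{definition}
A Grothendieck topos satisfies a law \emph{locally} if all its localizations satisfy it.
\end{definition}

This is an invariant of the topos. The model-theoretic meaning of the two propositional laws above is known. Blass and \v{S}\v{c}edrov \cite{BS} proved that $\Set[\T]$ is Boolean exactly when $\T$ has finitely many $n$-types for each $n$; for countable $\T$ this is $\omega$-categoricity. Caramello \cite{Car} characterized the geometric theories whose classifying topos is De Morgan, and Caramello and Chamoun \cite{CC} clarified the relation of that law to amalgamation. Our main result is that first-order laws express the standard hierarchy of classification theory.

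\begin{theorem}\label{main}
Let $P$ be one of the properties
\begin{center}
stable, superstable, simple, supersimple, NIP, NSOP, NSOP$_n$ $(n\geq1)$.
\end{center}
There is a law $\sigma_P$, true in $\Set$, such that for every complete theory $\T$
\[
\T\text{ has }P\quad\text{if and only if}\quad\Set[\T]\text{ satisfies }\sigma_P\text{ locally.}
\]
The same holds for $\omega$-stability among countable theories. It also holds for NTP$_2$, if one sort of the law is required to be the natural number object.
\end{theorem}

The laws are given explicitly in Section~\ref{char}. For stability we need only two unary predicates:
\[
\forall x\forall y\big((Ax\to Ay\vee Bx)\vee(Ay\to Ax\vee By)\big)
\to\neg\neg\forall x\big(Ax\vee(Ax\to Bx)\big).\tag{St}
\]
For $\omega$-stability we use a form of Peirce's law, with a function symbol $g$:
\[
\forall x\big((Ax\to A(gx))\to Ax\big)\to\forall x\,Ax.\tag{Pe}
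\]

\begin{remarks}
(a) One cannot prove the theorem by writing down the forbidden configurations. A law ranges over all objects of the topos, and these include every set-based structure as a constant sheaf. So there are infinite linear orders and random graphs in $\E_M$, however tame $\T$ is. The task is to force a configuration into a single definable set. We do this by prescribing the way in which excluded middle fails.

(b) Localization is needed, since the $\omega$-categorical theories, stable or not, all have Boolean classifying toposes. Quantifiers are needed too, by Proposition~\ref{prop}.

(c) Dividing lines have been described categorically before, through independence relations on categories of models \cite{LRV,KamR} and through lifting properties \cite{Gav}. We know of no earlier description by the internal logic of a topos.

(d) We do not know whether the natural number object can be avoided in the case of NTP$_2$.
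\end{remarks}

\section{The method of charts}

We now explain how to compute the internal logic in spaces of types. The topos $\Set[\T]$ consists of the sheaves on the category of definable sets, for the topology of finite covers. The definable sets thus form a separating family which is closed under finite products.

Let $S(D)$ be the Stone space of the types containing a definable set $D$. The subobjects of $D$ in the topos are the ideals of definable subsets of $D$, that is, the open subsets of $S(D)$. The complemented ones are the definable subsets. Pullback along a definable map is inverse image.

\begin{definition}
A \emph{chart} of an object $X$ is an arrow $D\to X$ whose domain is a definable set.
\end{definition}

Suppose we are given a structure in $\Set[\T]$, a formula $\psi(x_1,\dots,x_n)$, and a chart $D_i$ for each variable. By pulling back the interpretation of $\psi$ we obtain an open set
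\[
|\psi|\subseteq S(D_1\times\dots\times D_n).
\]
We say that $\psi$ \emph{holds at} the types in $|\psi|$ and \emph{fails at} the others. We use the same words for realizations of these types in a monster model. The following rules are instances of the Kripke--Joyal semantics.
\begin{itemize}
\item[(1)] Conjunction and disjunction are intersection and union. The set $|\psi\to\chi|$ is the complement of the closure of $|\psi|\setminus|\chi|$. In particular, $|\neg\psi|$ is the complement of the closure of $|\psi|$.
\item[(2)] The formula $\forall y\,\psi$ holds everywhere if and only if $\psi$ holds everywhere for each chart for $y$. It is enough to use a covering family of charts.
\item[(3)] If the sort of $s$ is covered by its global elements, then $|\exists s\,\psi(s)|$ is the union of the sets $|\psi(s)|$ for $s$ global, and $|\forall s\,\psi(s)|$ is the interior of their intersection.
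\item[(4)] Since $\T$ is complete, each sentence is either true or false. Hence $\neg\forall x\,\psi$ is true if and only if $\psi$ fails at some type in some chart.
\end{itemize}
We write $\Dec(R)$ for $\forall x\forall y(Rxy\vee\neg Rxy)$. If it is true, then $R$ is a definable relation on any pair of charts.

In $\E_M$ these rules apply with ``definable'' meaning ``definable over $M$''. Here $D(M)$ is a dense set of isolated points of $S(D)$, and its members are global elements of $D$. So every subset of $D(M)$ is a subobject of $D$, namely a coproduct of copies of $1$. For a unary predicate $A$ on a chart $D$ we put $A(M)=|A|\cap D(M)$. This set has the same closure as $|A|$.

If $q$ lies in the closure of $I\subseteq D(M)$, then some ultrafilter on $I$ converges to $q$. The \emph{average} of this ultrafilter is the set of formulas, with arbitrary parameters, satisfied by almost all members of $I$. It is a global $M$-invariant extension of $q$.

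\begin{lemma}\label{neg}
The topos $\E_M$ satisfies a law $\neg\Theta$ if and only if $\Theta$ has no model in $\E_M$.
\end{lemma}
\begin{proof}
One direction is clear. Suppose $\neg\Theta$ is not true in some structure in $\E_M/U$. Then the truth value of $\Theta$ is a non-zero subobject of $U$. It has a non-empty chart, and hence a global element. Pullback along this element is a logical functor $\E_M/U\to\E_M$ which takes the structure to a model of $\Theta$.
\end{proof}

Let $\Lin$ be the sentence saying that a relation $<$ on a sort $\Sigma$ is irreflexive and transitive and satisfies $\forall s\forall t(s<t\vee s=t\vee t<s)$. The next lemma allows a first-order sentence to secure the hypothesis of rule (3).

\begin{lemma}\label{lin}
If $\T$ is NSOP, then every model of $\Lin$ in $\E_M$ is covered by its global elements.
\end{lemma}
\begin{proof}
On a chart $D$, the open sets $|s<t|$, $|s=t|$ and $|t<s|$ partition $S(D\times D)$, so they are definable. The second is an equivalence relation, and the first orders its classes linearly. By NSOP there are finitely many classes. As $M$ is a model, each class contains a point of $D(M)$. The classes thus form a finite cover of $D$, and on each of them the chart factors through a global element.
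\end{proof}

\section{Model-theoretic characterizations}\label{char}

We prove Theorem~\ref{main} one property at a time. We use without comment that these properties are unaffected by naming parameters.

\subsection{Order properties}

A \emph{chain} for a relation $R$ is a sequence $(a_i)_{i<\omega}$ with $Ra_ia_j$ whenever $i<j$. Let $\Ch$ be the sentence
\[
\Dec(R)\ \wedge\ \forall x\forall y(Ax\to Bx\vee Ay\vee Rxy)\ \wedge\ \neg\forall x\big(Ax\vee(Ax\to Bx)\big).
\]

\begin{proposition}\label{chain}
Let $\upsilon$ be a universal sentence in $R$, without equality, which implies that $R$ is irreflexive. Then $\Ch\wedge\upsilon$ has a model in $\E_M$ if and only if some relation definable over $M$ satisfies $\upsilon$ and has a chain in $M$.
\end{proposition}
\begin{proof}
Take a model. The last conjunct of $\Ch$ gives a chart $D$ and a type $p\notin|A|$ in the closure of $|A|\setminus|B|$. On $D$ the relation $R$ is definable and satisfies $\upsilon$. We choose definable sets $D=V_0\supseteq V_1\supseteq\cdots$ in $p$, and points $a_i\in V_i(M)$.

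Given $V_i$, pick $p_i\in|A|\setminus|B|$ containing $V_i$. By the second conjunct, $Rab$ holds whenever $a$ realizes $p_i$ and $b$ realizes $p$. By compactness there are subsets $U_i\in p_i$ and $V_{i+1}\in p$ of $V_i$ with $U_i\times V_{i+1}\subseteq R$. Pick $a_i\in U_i(M)$. Then $(a_i)$ is a chain.

Conversely, let $R$ be a definable relation on $D$ which satisfies $\upsilon$, and let $I=\{a_i:i<\omega\}$ be a chain in $M$. The set $I$ is infinite and consists of isolated points, so $F=\overline I\setminus I$ is closed and non-empty. Interpret $A$ as the complement of $F$ and $B$ as the complement of $\overline I$. Then $|A|\setminus|B|=I$, so $Ax\vee(Ax\to Bx)$ fails on $F$. The second conjunct holds because every type in $F$ contains all the formulas $Ra_iy$.
\end{proof}

Recall from \cite{Sh,Sh2} that each of the following says that some definable relation of a certain kind has a chain. For instability the relation is asymmetric. For SOP$_n$, with $n\geq3$, it satisfies
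\[
\upsilon_n:\quad\forall x_1\dots\forall x_n\,\neg(Rx_1x_2\wedge\dots\wedge Rx_{n-1}x_n\wedge Rx_nx_1).
\]
For SOP it satisfies the sentence $\upsilon_\infty$ which defines strict partial orders.

\begin{theorem}\label{order}
(i) $\T$ is stable if and only if $\Set[\T]$ satisfies \textup{(St)} locally.

(ii) $\T$ is NSOP$_n$, for $n\geq3$ (resp.\ NSOP), if and only if $\Set[\T]$ satisfies $\neg(\Ch\wedge\upsilon_n)$ (resp.\ $\neg(\Ch\wedge\upsilon_\infty)$) locally.
\end{theorem}
\begin{proof}
Part (ii) follows from Proposition~\ref{chain} and Lemma~\ref{neg}.

For (i), let $\Theta$ be the conjunction of the premise of (St) and the last conjunct of $\Ch$, so that (St) is equivalent to $\neg\Theta$. It suffices to show that $\Theta$ has a model in $\E_M$ exactly when $\Ch$ has one with $R$ asymmetric.

If $R$ is decidable and asymmetric, then $\neg Rxy\vee\neg Ryx$ holds, and so $\Ch$ implies $\Theta$. Conversely, take a model of $\Theta$ and a chart $D$ on which $Ax\vee(Ax\to Bx)$ fails somewhere. The two disjuncts of the premise of (St) give an open cover of the Stone space $S(D\times D)$. Hence there is a definable set $Z\subseteq|Ay\to Ax\vee By|$ whose complement lies in $|Ax\to Ay\vee Bx|$.

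Suppose $A$ holds at $a$ and fails at $b$, and $B$ fails at $a$. Then $(a,b)\in Z$ and $(b,a)\notin Z$. So $D$ is a model of $\Ch$, with the pullbacks of $A$ and $B$ and with the asymmetric relation $Zxy\wedge\neg Zyx$.
\end{proof}

The law (St) may be read as a logical form of the double limit criterion for stability, on which see \cite{BY}.

\subsection{The independence property}

A single infinite sequence no longer suffices here. We shall make a whole family of sets accumulate at the same types, so that one chart has to meet them all.

Take sorts $X$, $Y$ and $\Sigma$, with variables $x$, $y$ and $s,t$ respectively. The sort $\Sigma$ has a constant $o$ and unary operations $g_0,g_1$. We write $A_sx$ for $A(s,x)$ and $C_ty$ for $C(t,y)$, and we put $R^1=R$ and $R^0=\neg R$. Let $\Ind$ be the conjunction of $\Dec(R)$, $\neg\forall x\,Vx$, $\neg\forall y\,Wy$ and the universal closures of the following formulas, for $i,j\in\{0,1\}$:
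\begin{gather*}
E_i(g_is,o)\wedge\big(E_i(s,t)\to E_i(g_js,g_0t)\big),\tag{I1}\\
\neg A_sx\to Vx,\tag{I2}\\
(C_ty\to By)\to Wy,\tag{I3}\\
E_i(s,t)\wedge C_ty\to Vx\vee(A_sx\to By\vee R^ixy).\tag{I4}
\end{gather*}

\begin{theorem}\label{nip}
$\T$ is NIP if and only if $\Set[\T]$ satisfies $\neg\Ind$ locally.
\end{theorem}
\begin{proof}
Suppose $\Ind$ has a model in $\E_M$. A binary word $s=s_0\dots s_{k-1}$ names the global element $g_{s_0}\cdots g_{s_{k-1}}o$, and a number $n$ names $g_0^no$. By (I1), $E_{s_n}(s,n)$ is true for $n<k$. Fix a chart of $X$ with a type $p\notin|V|$, and a chart of $Y$ on which $W$ fails somewhere. By (I3), for each $n$ there is a tuple $c_n$ in the second chart, in the monster model, at which $C_n$ holds and $B$ fails.

Let $s$ be a word of length $k$. By (I2), some ultrafilter on $A_s(M)$ converges to $p$. Let $a$ realize its average over $Mc_0\dots c_{k-1}$, and let $n<k$. By (I4), the type of $(a,c_n)$ lies in the open set $|A_sx\to By\vee R^{s_n}xy|$. The same is then true of $(a',c_n)$ for almost all $a'\in A_s(M)$, and for these $a'$ we get $R^{s_n}a'c_n$. Some $a'$ works for all $n<k$. As $s$ and $k$ were arbitrary, the definable relation $R$ has the independence property.

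Conversely, let $\phi(x,y)$ have the independence property. In a Skolemization of $\T$, take an indiscernible sequence $(a_r)_{r\in\mathbb Q}$ such that every subset of $\mathbb Q$ has the form $\{r:\phi(a_r,c)\}$. Let $M$ be its Skolem hull, regarded as a model of $\T$. As $r\to+\infty$, the $a_r$ converge to a type $p$ over $M$ which is not realized in $M$.

Choose sets $Q_0,Q_1,\ldots\subseteq\mathbb Q$ such that each intersection of finitely many of them with the complements of finitely many others is dense. After finite changes, we may assume that $Q_j$ agrees with $Q_0$ on the first $j$ rationals of a fixed enumeration. By back-and-forth there is an order automorphism $h_j$ of $\mathbb Q$ which fixes these $j$ rationals and maps $Q_0$ onto $Q_j$. It induces an automorphism of $M$.

Let $q_0$ be the type over $M$ of a tuple $c$ which cuts out $Q_0$, and let $q_j=h_j(q_0)$ for $j\geq1$. Then
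\[
\phi(a_r,y)\in q_j\quad\text{if and only if}\quad r\in Q_j.
\]
So the $q_j$ are distinct. They converge to $q_0$, because each element of $M$ is fixed by all but finitely many $h_j$.

Fix a map $\nu:\{1,2,\dots\}\to\omega$ all of whose fibres are infinite. For each word $s$ and each $m\geq1$ choose $a_{s,m}=a_r$, with $r>m$, such that
\[
\phi^{s_{\nu(j)}}(a_{s,m},y)\in q_j\quad\text{whenever }1\leq j\leq m\text{ and }\nu(j)<\mathrm{lh}(s).\tag{$*$}
\]
Let $X$ and $Y$ be the definable sets of all $x$-tuples and all $y$-tuples, and let $R=\phi$. Let $\Sigma$ be the constant sheaf of binary words, where $o$ is the empty word and $g_i$ prefixes $i$. Let $E_i(s,t)$ mean that $\mathrm{lh}(t)<\mathrm{lh}(s)$ and $s_{\mathrm{lh}(t)}=i$. The other predicates are the open sets
\begin{gather*}
V=S(X)\setminus\{p\},\qquad A_s=\{a_{s,m}:m\geq1\},\qquad W=S(Y)\setminus\{q_0\},\\
B=S(Y)\setminus\{q_j:j\geq0\},\qquad C_t=B\cup\{q_j:j\geq1,\ \nu(j)=\mathrm{lh}(t)\}.
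\end{gather*}
Axiom (I1) is clear. Axioms (I2) and (I3) hold because $p$ is in the closure of $A_s$ and $q_0$ is in the closure of $C_t\setminus B$.

For (I4), assume $E_i(s,t)$ and consider a type at which $C_ty$ holds and $Vx$ fails. We need a neighbourhood of it on which $A_sx$ implies $By\vee R^ixy$. If $By$ holds at the type, we use $|By|$. Otherwise the type lies over $(p,q_j)$ for some $j$ with $\nu(j)=\mathrm{lh}(t)$. Take the neighbourhood on which $x\neq a_{s,m}$ for all $m<j$, and $y$ lies in a definable set separating $q_j$ from all the other $q_l$. If $A_sx$ holds and $By$ fails at a point of it, then $x=a_{s,m}$ with $m\geq j$, and $y$ realizes $q_j$. So $R^ixy$ holds by ($*$).
\end{proof}

\subsection{Tree properties}

Our laws for NSOP$_1$ and simplicity are internal versions of Kim's lemma. We use the following results.
\begin{itemize}
\item[(T1)] If $\T$ is simple and $\phi(x,c)$ divides over $M$, then $\{\phi(x,c_i):i<\omega\}$ is inconsistent for every Morley sequence $(c_i)$ in $\tp(c/M)$ \cite{Kim}. Simple theories are NSOP.
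\item[(T2)] Let $\T$ be NSOP$_1$, and take two global $M$-invariant extensions of one type over $M$. If $\phi(x,y)$ is inconsistent along a Morley sequence of one, then it is inconsistent along a Morley sequence of the other \cite[Theorem~3.16]{KR}.
\item[(T3)] If $\T$ has SOP$_1$, then there are a formula $\phi$ and tuples $c_n,d_n$ $(n<\omega)$ as follows. The $\phi(x,c_n)$ are jointly consistent, the $\phi(x,d_n)$ are pairwise inconsistent, and $c_n$ and $d_n$ have the same type over $c_{<n}d_{<n}$ in a Skolemization of $\T$ \cite[Proposition~2.4 and Remark~2.5]{KR}.
\item[(T4)] If $\T$ is not simple, then some formula has the tree property with pairwise inconsistent siblings \cite[III.7]{Sh}.
\item[(T5)] $\T$ is not supersimple if and only if there are formulas $\phi_k(x,y_k)$ for $k\geq1$, and tuples $b_\eta$ for $\eta\in\omega^k$, such that the sets $\phi_k(x,b_\eta)$ are non-empty, decrease along branches, and are disjoint for distinct siblings. This is the usual tree criterion; that siblings can be taken \emph{pairwise} inconsistent is proved in \cite[Section~3]{CR}.
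\end{itemize}

Let $x$ have sort $X$ and let $y,z,u$ have sort $Y$. Put
\[
\mu(y):=\neg By\vee\exists x\exists z(Bz\wedge Rxz\wedge Rxy).
\]
Let $\mu_s(y)$ be the same formula for a predicate $B_s$ with a further argument $s$ of sort $\Sigma$. When charts $D$ of $X$ and $D'$ of $Y$ have been chosen and $R$ is decidable, we write $R_b$ for the definable set $\{a\in D:Rab\}$.

\begin{lemma}\label{mu}
(i) Let $R$ be decidable, and suppose $\mu$ fails at $q\in S(D')$. Then $q$ is in the closure of $B(M)$, and it contains the formula $R_b\cap R_y=\emptyset$ for each $b\in B(M)$. Hence every $U\in q$ contains an infinite sequence of points $b_i\in B(M)$ with the $R_{b_i}$ pairwise disjoint.

(ii) Let $X$, $Y$ and $R$ be definable, and let $B$ be a subset of $Y(M)$ such that the $R_b$, for $b\in B$, are pairwise disjoint. Then $\mu$ fails at every accumulation point of $B$.
\end{lemma}
\begin{proof}
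(i) The first statement follows from the failure of the two disjuncts of $\mu$. For the second, choose the $b_i$ one after another: the condition that $y\in U$ and that $R_y$ misses $R_{b_0},\dots,R_{b_{i-1}}$ belongs to $q$, so some point of $B(M)$ satisfies it.

(ii) The first disjunct fails on the closure of $B$. The second is the union, over $b\in B$, of the definable sets $\{y:R_b\cap R_y\neq\emptyset\}$. Each of these contains at most one point of $B$.
\end{proof}

Consider the sentences
\begin{align*}
\Con&:=\Dec(R)\wedge\neg\forall x\exists y(Ay\wedge\neg Rxy),\\
\K_1&:=\Con\wedge\neg\forall y\big(\neg Ay\vee\mu(y)\big),\\
\K&:=\Con\wedge\Lin\wedge\neg\forall y\big(\neg Ay\vee\forall s\,\mu_s(y)\big).
\end{align*}

\begin{theorem}\label{simple}
$\T$ is NSOP$_1$ (resp.\ simple) if and only if $\Set[\T]$ satisfies $\neg\K_1$ (resp.\ $\neg\K$) locally.
\end{theorem}
\begin{proof}
Take a model of $\K_1$ or of $\K$ in $\E_M$. Choose a chart $D$ of $X$ with a type at which $\exists y(Ay\wedge\neg Rxy)$ fails. Choose a chart $D'$ of $Y$ with a type $q$ which witnesses the last conjunct. The first type contains $R_b$ for every $b\in A(M)$, so these sets have the finite intersection property.

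Some ultrafilter on $A(M)$ converges to $q$; let $(c_i)$ be a Morley sequence of its average over $M$. Any formula over $M$ which is true of $(c_0,\dots,c_n)$ is true of a tuple from $A(M)$. Hence the formulas $Rxc_i$ are jointly consistent.

In the case of $\K_1$, some ultrafilter on $B(M)$ also converges to $q$. Let $(d_i)$ be a Morley sequence of its average. By Lemma~\ref{mu}(i), $R_{d_0}$ is disjoint from $R_b$ for all $b\in B(M)$, and therefore from $R_{d_1}$. By (T2), $\T$ has SOP$_1$.

In the case of $\K$, suppose that $\T$ is simple. By Lemma~\ref{lin} and rule (3), each $U\in q$ belongs to a type at which $\mu_s$ fails for some global $s$. By Lemma~\ref{mu}(i) and compactness, there is an infinite sequence of realizations $b$ of $q$ with the $R_b$ pairwise disjoint. So $Rxc_0$ divides over $M$, which contradicts (T1).

Now suppose that $\T$ has SOP$_1$. Take $\phi$, $c_n$ and $d_n$ from (T3) and, as in \cite[Proposition~3.14]{KR}, let $M$ be the Skolem hull of these tuples. Put $R=\phi$, $A=\{c_n:n<\omega\}$ and $B=\{d_n:n<\omega\}$. Then $\Con$ holds. Let $q$ be the limit of the $c_n$ along a non-principal ultrafilter. Each $U\in q$ is defined over the hull of finitely many of the tuples, so it contains $d_n$ for infinitely many $n$. The $d_n$ are distinct, so $q$ is an accumulation point of $B$. By Lemma~\ref{mu}(ii), $\K_1$ holds.

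Finally, suppose that $\T$ is not simple. By (T4) and compactness, some $\phi$ has the tree property with pairwise inconsistent siblings on a tree $(b_\eta)$ indexed by $\lambda^{<\omega}$, where $\lambda=(2^{|\T|})^+$. Work in a Skolemization and let $\eta_0$ be the root. Given $\eta_n$, use the pigeonhole principle to choose a countably infinite set $B_n$ of children of $b_{\eta_n}$ which all have the same type over $B_0\cup\dots\cup B_{n-1}$. Let $c_n=b_{\eta_{n+1}}$ be one of them.

Let $M$ be the Skolem hull of $\bigcup_nB_n$, let $\Sigma$ be the constant sheaf $\omega$, and define $R$, $A$ and $q$ as before. Again $\Con$ holds. Each $U\in q$ contains some $B_n$ entirely, and hence belongs to an accumulation point of $B_n$. By Lemma~\ref{mu}(ii), $\forall s\,\mu_s$ fails at $q$. So $\K$ holds.
\end{proof}

For supersimplicity we ask that dividing can be repeated indefinitely. Let $\K_\infty$ be the conjunction of $\Lin$, $\Dec(R)$, $\Dec(P)$, $\neg\forall x\forall y\,Vxy$ and the universal closures of
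\begin{gather*}
Vxy\vee Rxy,\tag{K1}\\
(\forall s\,\mu_s(y))\to Vxy,\tag{K2}\\
Vxu\leftrightarrow\forall y(Puy\to Vxy),\tag{K3}\\
B_sz\wedge Puy\wedge Rxz\to Rxu\vee\mu_s(y).\tag{K4}
\end{gather*}

\begin{theorem}\label{super}
$\T$ is supersimple if and only if $\Set[\T]$ satisfies $\neg\K_\infty$ locally.
\end{theorem}
\begin{proof}
Suppose that $\T$ is supersimple and that $\K_\infty$ has a model in $\E_M$. We choose a chart $D$ of $X$ and charts $D_1,D_2,\dots$ of $Y$ such that, for each $k$, the formula $Vxy_k$ fails somewhere on the definable set
\[
G_k=\{(x,y_1,\dots,y_k)\in D\times D_1\times\dots\times D_k:\ Py_ry_{r+1}\text{ for }1\leq r<k\}.
\]
For $k=1$ we use $\neg\forall x\forall y\,Vxy$. Given $G_k$, the formula $\forall y(Py_ky\to Vxy)$ fails somewhere on it by (K3), and rule (2) provides $D_{k+1}$.

By (K3) again, wherever $Vxy_k$ fails on $G_k$, so does $Vxy_r$ for each $r<k$. Failure is a closed condition. By compactness there are $a\in D$ and $b_k\in D_k$ such that, for all $k$, $Pb_kb_{k+1}$ holds and $Vab_k$ fails. By (K1), each $R_{b_k}$ is non-empty.

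We claim that there is an infinite sequence of realizations $b$ of $q=\tp(b_{k+1}/M)$ whose sets $R_b$ are pairwise disjoint subsets of $R_{b_k}$. Fix $U\in q$ and $n<\omega$. Let $\theta(y)$ be the formula over $M$ which says:
\begin{quote}
there are $z_1,\dots,z_n\in U$ such that the $R_{z_i}$ are pairwise disjoint, and are contained in $R_u$ for every $u\in D_k$ with $Puy$.
\end{quote}
Let $q'$ be a type containing $U$ at which $\mu_s$ fails, for some global $s$. By Lemma~\ref{mu}(i) and (K4), we have $\theta\in q'$. By (K2) and Lemma~\ref{lin}, $q$ lies in the closure of the set of such types $q'$. Hence $\theta\in q$, and the claim follows by compactness.

The claim is preserved by automorphisms over $M$. Applying it repeatedly, we obtain a tree as in (T5), a contradiction.

Conversely, take a tree as in (T5), lying in a model $M$. By taking conjunctions along branches, we may assume that $y_k$ is an initial part of $y_{k+1}$, that $b_\eta$ is the corresponding part of each child $b_{\eta i}$, and that $\phi_{k+1}$ implies $\phi_k$.

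Let $X$ be the set of $x$-tuples and $Y=\coprod_{k\geq1}Y_k$, where $Y_k$ is the set of $y_k$-tuples. Let $R$ be $\phi_k$ on $X\times Y_k$. Let $Puy$ say that, for some $k$, the tuple $u\in Y_k$ is the initial part of $y\in Y_{k+1}$. Let $\Sigma$ be the constant sheaf $\omega^{<\omega}$, with any linear order, and put $B_\eta=\{b_{\eta i}:i<\omega\}$.

Taking limits along a fixed non-principal ultrafilter, define
\[
q_k=\lim_{i_1}\cdots\lim_{i_k}\tp(b_{i_1\dots i_k}/M).
\]
Each $q_{k+1}$ extends $q_k$, so there are realizations $c_k$ of $q_k$ with $Pc_kc_{k+1}$. The sets $R_{c_k}$ are non-empty and decreasing; let $a$ lie in all of them. On $X\times Y_k$ let $V$ be the complement of the single type $\tp(a,c_k/M)$.

Then (K1) holds. The type $q_k$ is a limit of accumulation points of the sets $B_\eta$, so (K2) holds by Lemma~\ref{mu}(ii). The type $\tp(a,c_{k+1}/M)$ restricts to $\tp(a,c_k/M)$, which gives both directions of (K3). For (K4), let $s=\eta$. If $\mu_\eta$ fails at $y$, then $y$ is in the closure of $B_\eta$. So $Puy$ forces $u=b_\eta$, and $R_z\subseteq R_u$ for each $z\in B_\eta$.
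\end{proof}

We turn to TP$_2$. A formula $\phi(x,y)$ has this property if there is an array $(b_{n,i})_{n,i<\omega}$ such that the instances of $\phi$ in each row are pairwise inconsistent, while any choice of one instance from each row is consistent. The array can be taken \emph{strongly indiscernible}: each row is indiscernible over the others, and the sequence of rows is indiscernible \cite{Che}.

Take sorts $X$, $Y$, $L$ and $N$, where $N$ is the natural number object with its arithmetic. Lemma~\ref{neg} remains valid, since pullback preserves $N$. By rules (3) and (4), arithmetical formulas have their usual meaning, so we may code finite sequences by numbers. We write $\forall^\infty n$ for $\exists m\,\forall n\geq m$. Let $f_j(n)$ be the exponent of the $j$th prime in $n+1$. For a finite sequence $z$ of numbers, let $Z_z$ be the infinite set of those $n$ with $f_j(n)=z_j$ for all $j<\mathrm{lh}(z)$.

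The signature has a relation $R$ on $X\times Y$, a constant $\epsilon$ of sort $L$, and operations $e:N^2\to Y$, $*:L\times Y\to L$ and $t:N^2\to L$. Let $\Arr$ be the conjunction of $\Dec(R)$, the injectivity of $*$, the two recursion equations which give
\[
t(n,\langle i_1,\dots,i_k\rangle)=\epsilon*e(n,i_1)*\dots*e(n,i_k),
\]
and the universal closures of
\begin{gather*}
R(x,e(n,i))\wedge R(x,e(n,j))\to i=j,\tag{A1}\\
\neg\forall y\,\forall^\infty n\,\forall^\infty i\ \,y\neq e(n,i),\tag{A2}\\
\neg\forall x\,\forall^\infty j\,\exists n\ \neg R(x,e(n,f_j(n))),\tag{A3}\\
\big(\forall n\in Z_z\ \,l\neq t(n,\langle0,\dots,k-1\rangle)\big)\to\forall^\infty n\,\forall w\in[\omega]^k\ \,l\neq t(n,w).\tag{A4}
\end{gather*}
Here $[\omega]^k$ is the set of increasing $k$-tuples.

\begin{theorem}\label{ntp}
$\T$ is NTP$_2$ if and only if $\Set[\T]$ satisfies $\neg\Arr$ locally.
\end{theorem}
\begin{proof}
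Take a model of $\Arr$ in $\E_M$ and a chart $D'$ of $Y$ which witnesses (A2). Call $(n,i)$ \emph{visible} if $e(n,i)$ is the image of a point of $D'(M)$. If $(n,i)$ is not visible, then $y\neq e(n,i)$ holds everywhere on $D'$. So infinitely many rows have infinitely many visible entries.

Consider the chart $(D')^k\to L$ obtained by iterating $*$. By what we have just shown, the open sets
\[
|\forall n\geq m\ \forall w\in[\omega]^k\ \,l\neq t(n,w)|
\]
are proper. They increase with $m$, so their union is proper by compactness. By (A4), for each $z$ there is $n\in Z_z$ such that $|l=t(n,\langle0,\dots,k-1\rangle)|$ is non-empty. This open set contains a point of $M$. As $*$ is injective, the first $k$ entries of row $n$ are visible.

Now take a chart $D$ of $X$ which witnesses (A3). For infinitely many $j$, the formulas $R(x,e(n,f_j(n)))$, for $n<\omega$, are jointly consistent on $D$. Choose distinct such numbers $j_\eta$, one for each map $\eta:k\to k$. For each $r<k$, the previous paragraph gives a row $n_r$ whose first $k$ entries are visible and which satisfies $f_{j_\eta}(n_r)=\eta(r)$ for all $\eta$.

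Lift these entries to $D'(M)$. We get a $k\times k$ array for the definable relation $R\subseteq D\times D'$. Its rows are pairwise inconsistent by (A1), and each choice $\eta$ is consistent. Since $k$ is arbitrary, $\T$ has TP$_2$.

Conversely, let $\phi$ have TP$_2$, with an array $(b_{n,i})$ which is strongly indiscernible in a Skolemization. Let $M$ be its Skolem hull. Put $R=\phi$, $e(n,i)=b_{n,i}$ and $L=\coprod_kY^k$, with the usual operations on lists.

Axiom (A1) is clear. For (A2), choose an accumulation point $q_n$ of row $n$; any cluster point of $(q_n)$ is a witness. For (A3), choose a type $p_j$ containing all the formulas $\phi(x,b_{n,f_j(n)})$; any cluster point of $(p_j)$ is a witness.

Suppose that the conclusion of (A4) fails at a type $q$. Then $q\in S(Y^k)$, and each $U\in q$ contains increasing $k$-tuples from arbitrarily late rows. The set $U$ is defined over the hull of finitely many rows. By indiscernibility it contains all increasing $k$-tuples from all later rows. As $Z_z$ is infinite, the premise of (A4) also fails at $q$.
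\end{proof}

\subsection{Counting types}

A countable theory is \emph{small} if all its spaces of $n$-types are countable, or equivalently scattered. The use of (Pe) to detect this is close in spirit to the treatment of scattered toposes in \cite{EJP}.

\begin{proposition}\label{small}
If all the type spaces of $\T$ are scattered, then $\Set[\T]$ satisfies \textup{(Pe)}. If $\T$ is countable and not small, then it does not.
\end{proposition}
\begin{proof}
For the first statement, we may pass to a slice in which the premise of (Pe) is true. On a chart $D$, let $F_n$ be the complement of $|A(g^nx)|$. The premise says that $F_n$ lies in the closure of $F_{n+1}\setminus F_n$. So the subspace $\bigcup_nF_n$ has no isolated points, and is therefore empty. Thus $A$ holds everywhere.

If $\T$ is countable and not small, then some $S(D)$ contains a copy of $2^\omega$. Let $F_n$ consist of the sequences in this copy with at most $n$ ones. Then $F_n$ is closed and non-empty, and it lies in the closure of $F_{n+1}\setminus F_n$. Take $X=\coprod_{n<\omega}D$, let $g$ be the shift, and let $A$ be the complement of $F_n$ on the $n$th summand. This structure refutes (Pe).
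\end{proof}

\begin{corollary}\label{omega}
A countable theory $\T$ is $\omega$-stable if and only if $\Set[\T]$ satisfies \textup{(Pe)} locally.
\end{corollary}
\begin{proof}
An $\omega$-stable theory is totally transcendental, so its type spaces over any model are scattered. If $\T$ is not $\omega$-stable, then $\T_M$ is not small for some countable $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorems \ref{order}, \ref{nip}, \ref{simple}, \ref{super} and \ref{ntp} and Corollary~\ref{omega} cover all the properties except superstability and NSOP$_2$. A theory is superstable exactly when it is stable and supersimple, so we take the conjunction of those two laws, over disjoint signatures. NSOP$_2$ is equivalent to NSOP$_1$ by Mutchnik's theorem \cite{Mut}. Finally, the theory of a finite structure has all the properties, and its localizations are equivalent to $\Set$. So each of the laws is true in $\Set$.
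\end{proof}

\section{Global laws}

We now apply the method to $\Set[\T]$ itself, for countable $\T$. First, propositional laws detect nothing beyond the theorem of Blass and \v{S}\v{c}edrov. The topological part of the argument is known; see \cite{BH}.

\begin{proposition}\label{prop}
Let $\T$ be countable. Either $\Set[\T]$ is Boolean, or every propositional law which it satisfies is intuitionistically provable.
\end{proposition}
\begin{proof}
If $\Set[\T]$ is not Boolean, then some $S(D)$ is infinite. So the $k$th Cantor--Bendixson derivative of $S(D)^k$ is non-empty. As $\T$ is complete, the compact space $S(D^k)$ maps onto $S(D)^k$, and hence its $k$th derivative is non-empty too.

By the finite model property, it suffices to prove the following. A metrizable Stone space $Z$ with $Z^{(k)}\neq\emptyset$ has an open continuous map onto any finite rooted poset whose chains have at most $k+1$ elements, where the open sets of the poset are its upper sets.

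This is trivial for a one-point poset. Otherwise choose $p\in Z^{(k)}$ and a clopen basis $Z=U_0\supset U_1\supset\cdots$ at $p$ such that each $U_i\setminus U_{i+1}$ meets $Z^{(k-1)}$. Let $(w_i)$ list the elements other than the root, each infinitely often. By induction, map $U_i\setminus U_{i+1}$ onto the set of elements above $w_i$, and send $p$ to the root. This map is continuous, open and surjective.
\end{proof}

In particular, if $\T$ is countable and has infinite models, then only intuitionistic propositional laws hold locally in $\Set[\T]$.

For first-order laws the situation is different, and one sentence decides whether there are any. Write $\delta x$ for $Ax\vee\neg Ax$, and consider
\[
\forall x\forall y\big(\delta x\vee\delta y\vee(Ax\to Ay)\big)\to\neg\neg\forall x\,\delta x.\tag{Pr}
\]
This law fails in $\Sh(2^\omega)$: take the constant sheaf $\omega$, and let $A(n)$ be the complement of the $n$th point of a dense sequence without repetitions. So (Pr) is not intuitionistically provable.

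\begin{theorem}\label{prime}
For countable $\T$ the following are equivalent.

(i) $\T$ has a prime model.

(ii) $\Set[\T]$ satisfies \textup{(Pr)}.

(iii) $\Set[\T]$ satisfies some law which is not intuitionistically provable.
\end{theorem}
\begin{proof}
Recall that (i) holds exactly when the isolated types are dense. We have just seen that (ii) implies (iii).

Assume (i), and suppose (Pr) is not satisfied. Then its premise and $\neg\forall x\,\delta x$ are both true over some non-zero object. This object has a chart which is a complete formula, and the slice over that formula classifies a complete theory. We may therefore apply rules (1)--(4) in this slice.

We obtain a chart $D$ and a type $p\notin|A|$ in the closure of $|A|$. Let $H\subseteq S(D\times D)$ be the closure of the preimage of $|A|\times\{p\}$. The map $S(D\times D)\to S(D)\times S(D)$ is closed and surjective, so $H$ contains a type over $(p,p)$. All three disjuncts of the premise fail at this type, a contradiction. Thus (i) implies (ii).

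Finally, suppose that (i) fails. Then some $S(D)$ is homeomorphic to $2^\omega$. The localic reflection $\Set[\T]/D\to\Sh(2^\omega)$ is an open surjection, so its inverse image preserves and reflects the truth of first-order sentences \cite[C3.1]{El}. It remains to see that every unprovable sentence fails in $\Sh(2^\omega)$. This goes back to Moerdijk \cite{Moe}; we include a short argument.

Such a sentence fails in a Kripke model on a countable rooted poset $W$. That is, it fails in $[W,\Set]\simeq\Sh(\mathrm{Idl}\,W)$, where $\mathrm{Idl}\,W$ is the space of directed lower sets with the Scott topology. For each $w$, enumerate the elements $\geq w$ so that each occurs infinitely often. A binary sequence $0^{n_1}10^{n_2}1\cdots$ then determines a finite or infinite chain, in which $w_0$ is the root and $w_k$ is the $n_k$th element above $w_{k-1}$.

Send the sequence to the lower set generated by this chain. The resulting map $2^\omega\to\mathrm{Idl}\,W$ is continuous. It takes a cylinder onto the open set of all ideals containing the last element reached. So it is an open surjection, and the sentence fails in $\Sh(2^\omega)$.
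\end{proof}

\section{Examples}

The first two examples show that a law can hold globally but not locally, and locally but not globally.

The theory of dense linear orders without endpoints has a Boolean classifying topos. In the localization at $\mathbb Q$, let $A$ be the union of the definable sets $x<n$, and let $B$ be empty. The premise of (St) holds because the order is linear. The conclusion is false because $Ax\vee\neg Ax$ fails at the type at $+\infty$.

The theory of $(\mathbb Z,+)$ is superstable and has no prime model \cite{BBGK}. By Theorem~\ref{prime}, its classifying topos satisfies only intuitionistically provable laws. Yet all its localizations satisfy (St) and $\neg\K_\infty$.

Finally, the random graph and the real field are separated in both directions. The classifying topos of the random graph satisfies $\neg\K_\infty$ locally, but not $\neg\Ind$. That of the theory of real closed fields satisfies $\neg\Ind$ locally, but not $\neg\K_\infty$.

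\end{document}
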